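# Naked Singularities and Quantum Radiation in Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A star collapsing to a naked singularity is believed to emit at most about one Planck energy of quantum radiation before its central curvature becomes Planckian. This estimate rests on geometric optics, in which the sum over partial waves diverges. We bound the emission of the full four-dimensional, minimally coupled, massless scalar field, including all partial waves and all backscattering. We first prove an inequality, valid without symmetry, which reduces the quantum problem to an energy estimate for classical waves. We then apply it to spherical self-similar collapse with unspecified matter and one ingoing similarity horizon, and to nearby non-spherical spacetimes. For a star of size $L$, the energy emitted until a time $\ell$ before the singularity is at most a constant times $(\hbar/L)(L/\ell)^{\alpha+\epsilon}$, where $\alpha$ is an explicit redshift exponent. For self-similar dust $\alpha<1$, so the emission is smaller than the Planck energy by a power of $t_{Planck}/L$. For smooth dust, and for a class of weak singularities without symmetry, we prove the bound $O(\hbar/\ell)$.

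## 1. Introduction

When collapse exposes a region of unbounded curvature, one would like to know how much energy quantum fields carry away before gravity itself has to be quantized. Ford and Parker [1] gave a formula for the flux in the geometric optics approximation. For shell-focusing singularities this flux diverges at the Cauchy horizon [2, 3, 4]. Harada, Iguchi, Nakao, Singh, Tanaka and Vaz [5] observed that the calculation must be stopped about one Planck time before the singularity. For self-similar and smooth dust they found that at most about one Planck energy has been emitted by then, and they conjectured the same for other matter.

Miyamoto and Harada [6] extended that calculation to self-similar collapse of unspecified matter, and noted that geometric optics remains unjustified in four dimensions. The approximation assigns the same flux to every partial wave, so it gives no finite bound on the total [4]. The scaling of the four-dimensional stress tensor on self-similar backgrounds has been obtained by Brady and Ottewill [7] and by Zahn [8], the latter for states assumed to share the self-similarity. Recent work on back reaction in the naked region is restricted to the s-wave [9]. We know of no bound on the total energy radiated from the initial vacuum.

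The aim of this paper is to prove such bounds. For the self-similar spacetimes of Section 5, the energy emitted in the semiclassical epoch satisfies
$$
E\le C_\epsilon\,E_{Planck}\left(\frac{t_{Planck}}{L}\right)^{1-\alpha-\epsilon}\qquad\text{for every }\epsilon>0. \tag{1}
$$
Here $C_\epsilon$ depends on the classical solution but not on $\hbar$, and $\alpha<1$ whenever matter focuses the generators of the Cauchy horizon. The estimate survives small non-spherical changes of the metric. Sections 2 and 3 establish the general inequality behind it, and Sections 4 and 5 derive (1). Sections 6 and 7 treat collapse with neither self-similarity nor symmetry, and then smooth dust.

## 2. Radiated Power

We use signature $(-+++)$, geometric units, and coordinates $(t,x)\in\mathbb R^4$ with $R=|x|$. With $c^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$, the Lagrangian is
$$
\mathcal L=-\tfrac12c^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=\tfrac12\left(a\dot\phi^2+2\dot\phi\,b\cdot\nabla\phi-\nabla\phi\cdot k\nabla\phi\right). \tag{2}
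$$
The momentum is $\pi=a\dot\phi+b\cdot\nabla\phi$, and the energy density is $h=\frac12(a\dot\phi^2+\nabla\phi\cdot k\nabla\phi)$.

We begin with a nonsingular spacetime having the following properties, for some constant $\Lambda$.

(i) $a\ge1/\Lambda$, $k\ge1/\Lambda$ and $|c|\le\Lambda$. Thus $\partial_t$ is timelike and the slices of constant $t$ are spacelike.

(ii) Outside the region $t_1<t<t_2$, $R<R_0$, we have $c=c_*(x)$. Here $c_*$ describes a stationary, asymptotically flat metric obeying (i).

(iii) $|\partial_t^nc|\le\Lambda T^{-n}$ for $1\le n\le6$. The local time scale $T(t,x)$ is a $C^1$ function with $\inf T>0$ and gradient at most one.

We also take $\partial_t^nc$ to be Lipschitz for $0\le n\le6$. The Lipschitz constants do not enter the bound below, so the spatial structure may be much finer than $T$.

Let $W_{in}$ and $W_{out}$ be the two-point functions of the ground states for $t\le t_1$ and $t\ge t_2$. The field is in the first of these states. On $\mathcal I^+$, positive frequency in $t$ is positive frequency in the retarded time $U$, so $W_{out}$ has the Minkowski form there. The renormalized power per unit solid angle is therefore the coincidence limit
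$$
P=\lim\,\partial_U\partial_{U'}\big[RR'(W_{in}-W_{out})\big]_{\mathcal I^+}.
$$
For a part $S$ of $\mathcal I^+$ we put $E[S]=\int_S|P|\,dU\,d\Omega$. The absolute value ensures that our bounds do not rely on cancellation between positive and negative flux.

Suppose that every classical solution decaying at spatial infinity obeys
$$
\int_S|\partial_U(R\phi)|^2\,dU\,d\Omega\le B(t)\,\|\phi\|_t^2,\qquad \|\phi\|_t^2\equiv\int T\left(|\nabla\phi|^2+|\pi|^2\right)d^3x, \tag{3}
$$
where the last integral is taken at time $t$. *Then*
$$
E[S]\le C\hbar\int_{t_1}^{t_2}dt\,B(t)\int\frac{d^3x}{T^4}, \tag{4}
$$
*and $C$ depends only on $\Lambda$.* No symmetry, weak-field assumption or field equation for the metric is needed. The next section proves (4).

## 3. The Two-Point Function

We interpolate between $W_{in}$ and $W_{out}$ by solving a Euclidean problem at each time. For analytic metrics, Gérard and Wrochna [10] constructed Hadamard states by such a Wick rotation. We replace analytic continuation by a truncated Taylor series, the almost analytic extension familiar from microlocal analysis, and estimate the error. In this section $\lesssim$ hides constants depending only on $\Lambda$.

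Substituting $t-i\tau$ for $t$ in the derivatives in (2) gives the complex symmetric matrix
$$
A=\begin{pmatrix}a&-ib\\-ib&k\end{pmatrix},
$$
which acts on $D=(\partial_\tau,\nabla)$. Its Hermitian part is at least $1/\Lambda$. Let $\chi$ be a smooth cutoff, equal to one on $[-1,1]$ and to zero outside $[-2,2]$, and put
$$
\tilde A(t,\tau,x)=A_*+\chi\!\left(\frac{\tau}{\delta T}\right)\sum_{n=0}^5\frac{(-i\tau)^n}{n!}\,\partial_t^n(A-A_*). \tag{5}
$$
This is a convex combination of $A$ and $A_*$, plus terms of order $\delta$. We fix $\delta$ so small that its Hermitian part is at least $1/(2\Lambda)$. Under $\partial_t-i\partial_\tau$ the sum telescopes to $(-i\tau)^5\partial_t^6A/5!$. Derivatives of the cutoff are of order $1/T$ and are supported where $|\tau|\ge\delta T$. Hence
$$
Y\equiv(\partial_t-i\partial_\tau)\tilde A,\qquad |Y|\lesssim\frac{|\tau|^5}{T^6},\qquad|\partial_\tau\tilde A|\lesssim\frac1T, \tag{6}
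$$
and $Y=0$ for $|\tau|>2\delta T$.

Fix $t$, and consider decaying functions of $(\tau,x)$ whose gradient is square integrable on each side of $\tau=0$. Write $[u]=u(0^+)-u(0^-)$ for the jump and $\{u\}$ for the mean of the two limits. Define
$$
q(u,w)=\int_{\tau\ne0}Du\cdot\tilde A\,Dw\,d\tau\,d^3x,\qquad \dot u=i\partial_\tau u,\qquad p=a\dot u+b\cdot\nabla u\quad(\tau=0^\pm).
$$
If $D\cdot\tilde ADu=0$ on both sides, integration by parts gives
$$
q(u,w)=i\int[pw]\,d^3x=i\int\big([p]\{w\}+\{p\}[w]\big)\,d^3x. \tag{7}
$$

Let $f$ be a real solution of the wave equation with compactly supported data in $H^2\times H^1$. There is a unique solution $u$ of $D\cdot\tilde ADu=0$ with $[u]=f(t)$ and $[p]=\pi_f(t)$. To obtain it, subtract any function with the required jump and apply the Lax–Milgram lemma to (7). Difference quotients in $x$, together with the equation, show that $D^2u$ is square integrable on each side. This justifies the integrations by parts below.

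For two solutions $f,f'$, with associated functions $u,u'$, define
$$
\Gamma_t(f,f')=q(u,u')-i\int\big(\pi_f\{u'\}+\pi_{f'}\{u\}\big)\,d^3x=i\int\big(\{p\}f'-\pi_{f'}\{u\}\big)\,d^3x. \tag{8}
$$
For $t\le t_1$ or $t\ge t_2$ we have $\tilde A=A_*$. If $f^\pm$ are the positive and negative frequency parts of $f$ in that stationary region, then $u=\pm f^\pm(t-i\tau)$ for $\pm\tau>0$. Thus
$$
\Gamma_t=-\tfrac i2\,\Omega(f^+-f^-,f'),\qquad\Omega(f,f')=\int(f\pi_{f'}-\pi_ff')\,d^3x.
$$
Multiplied by $\hbar$, this is the symmetrized ground state correlation of $\Omega(\phi,f)$ and $\Omega(\phi,f')$. The commutator is independent of the state, so $W_{in}-W_{out}$ is determined by the total change of $\Gamma_t$.

The rate of change is given exactly by
$$
\frac{d\Gamma_t}{dt}=\int Du\cdot Y\,Du'\,d\tau\,d^3x. \tag{9}
$$
To see this, note that the first expression in (8) is symmetric, and is stationary under variations of $u$ and $u'$ that preserve their jumps. The time dependence of $\tilde A$ therefore contributes only $\int Du\cdot\partial_t\tilde A\,Du'$.

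Next put $e(u,u')=a\dot u\dot u'+\nabla u\cdot k\nabla u'$. By the second expression in (8) and the wave equation, the time dependence of $f'$ contributes
$$
i\int\big(\{p\}\dot f'-\dot\pi_{f'}\{u\}\big)\,d^3x=i\int e(\{u\},f')\,d^3x.
$$
Adding the corresponding term for $f$ gives $i\int[e(u,u')]\,d^3x$. Finally, integrate $\partial_\tau(Du\cdot\tilde ADu')$ over both half spaces, and use (7) with the test functions $\partial_\tau u$ and $\partial_\tau u'$. The result is
$$
\int Du\cdot\partial_\tau\tilde A\,Du'\,d\tau\,d^3x=-\int\big[Du\cdot ADu'+p\dot u'+p'\dot u\big]\,d^3x=-\int[e(u,u')]\,d^3x.
$$
These three identities give (9).

We now write (9) as a sum of products of classical waves. Divide each layer $4d\le|\tau|\le8d$, where $d$ is a power of two, into cubes $Q$ of side $d$. On a cube that meets the support of $Y$, the function $T$ is comparable to a constant $T_Q$, and $d\lesssim T_Q$. Let $2Q$ be the concentric cube of twice the size.

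First, restriction from $2Q$ to $Q$ is a Hilbert–Schmidt operator on gradients of solutions, with norm $\lesssim1$. We use an argument of Bebendorf and Hackbusch [11]. Take concentric cubes $Q'\subset Q''$ whose sides and separation are comparable to $d$, and divide $Q''$ into $m^4$ equal cells. For a solution with zero mean on every cell, the Caccioppoli and Poincaré inequalities give, in $L^2$ norms,
$$
\|Du\|_{Q'}\lesssim d^{-1}\|u\|_{Q''}\lesssim m^{-1}\|Du\|_{Q''}.
$$
Only $m^4$ linear conditions were imposed, so the $j$th singular value of this restriction is $O(j^{-1/4})$. Passing from $2Q$ to $Q$ in three stages gives singular values $O(j^{-3/4})$, which are square summable.

The part of (9) coming from $Q$ contains two such restrictions and is therefore of trace class. In other words,
$$
\int_QDu\cdot YDu'=\sum_j\gamma_j\int X_j\cdot Du\int X_j'\cdot Du',\qquad\sum_j\gamma_j\lesssim\sup_Q|Y|, \tag{10}
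$$
with $\gamma_j\ge0$ and unit vectors $X_j,X_j'\in L^2(2Q)$ that are independent of $f,f'$.

Second, each such unit vector $X$ defines a classical wave. Let $w_X$ be the function without a jump for which $q(w_X,w)=\int X\cdot Dw$ for all $w$ without a jump. Then $\|Dw_X\|_{L^2}\lesssim1$. Let $\phi_X$ be the complex solution of the wave equation whose data at time $t$ are the value and momentum of $w_X$ at $\tau=0$. Integrating $q(u,w_X)$ by parts in both orders gives
$$
\int X\cdot Du=i\,\Omega(\phi_X,f). \tag{11}
$$

Third, these waves satisfy
$$
\|\phi_X\|_t^2\lesssim T_Q/d. \tag{12}
$$
To prove this, let $r(x)$ be one tenth of the smaller of $T(x)$ and the distance from $(0,x)$ to $2Q$. In the ball of radius $3r$ about $(0,x)$ we have
$$
D\cdot\tilde AD(\partial_\tau w_X)=-D\cdot(\partial_\tau\tilde A\,Dw_X).
$$
By (6) and the Caccioppoli inequality, the norm of $\partial_\tau Dw_X$ on the ball of radius $2r$ is $\lesssim r^{-1}$ times the norm of $Dw_X$ on the larger ball. The trace inequality in $\tau$ then gives
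$$
\int_{|x'-x|<r}|Dw_X(0,x')|^2\,d^3x'\lesssim\frac1r\int_{\text{ball of radius }3r}|Dw_X|^2.
$$
Since $r$ varies slowly, we can cover $\tau=0$ by such balls with bounded overlap. Since $T$ has gradient at most one, $T/r\lesssim T_Q/d$ everywhere. Multiplying by $T$ and summing proves (12).

Equations (9)–(11) now say that
$$
W_{in}-W_{out}=\hbar\int_{t_1}^{t_2}dt\sum_{Q,j}\gamma_j\,\phi_{X_j}\otimes\phi_{X_j'}. \tag{13}
$$
By (6), (10) and (12),
$$
\sum_{Q,j}\gamma_j\|\phi_{X_j}\|_t\,\|\phi_{X'_j}\|_t\lesssim\sum_Q\frac{d^4}{T_Q^5}\lesssim\int d^3x\int_{|\tau|\lesssim T}\frac{d\tau}{T^5}\lesssim\int\frac{d^3x}{T^4}. \tag{14}
$$
By (3) and the Schwarz inequality, each product in (13) contributes at most $B(t)\|\phi_{X_j}\|_t\|\phi_{X_j'}\|_t$ to the integrated absolute flux through $S$. Summing with (14) proves (4).

## 4. The Collapsing Star and the Dust Solution

Let $\mathcal M\subset\mathbb R^4$ be the part of a collapse spacetime preceding the Cauchy horizon. It contains $t<0$, and the singularity first appears at the origin. Put $\rho=(t^2+R^2)^{1/2}$.

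We assume that $c=c_*$ for $t\le t_1$ and for $R\ge R_0$. The singularity is globally naked, meaning that $t$ is bounded above on the part of $\mathcal M$ with $R\le R_0$. We also assume that the metric extends to a neighbourhood of $\mathcal M$ whose width is a small fixed multiple of $\rho$, and in which $\mathcal M$ is a past set. On this neighbourhood (i) holds, the $\partial_t^nc$ are Lipschitz away from the origin, and
$$
|\partial_t^nc|\le\Lambda\rho^{-n},\qquad1\le n\le6. \tag{15}
$$

Remove from $\mathcal M$ the causal future of the central point $t=-\ell$, and call the remainder $\mathcal M_\ell$. Let $E(\ell)$ be $E[S]$ for the part $S$ of $\mathcal I^+$ belonging to $\mathcal M_\ell$. For dust the scalar curvature at this central point is $4/(3\ell^2)$, and the cutoff of [5] is $\ell\sim t_{Planck}$. From now on $\lesssim$ hides constants independent of $\ell$, and in the proofs we set the size $L$ of the star to one.

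To apply (4) we deform the metric outside $\mathcal M_\ell$, in the spirit of [12]. By (i), $\rho\gtrsim\ell$ on $\mathcal M_\ell$. We can therefore choose a cutoff $0\le\zeta\le1$ that equals one near the closure of $\mathcal M_\ell$, is supported where the metric is defined and $\rho\gtrsim\ell$, and satisfies $|\partial^n\zeta|\lesssim\rho^{-n}$. Condition (i) is convex. Hence $c_*+\zeta(c-c_*)$ satisfies (i)–(iii) with $T=(\rho^2+\ell^2)^{1/2}$, uniformly in $\ell$.

Since $\mathcal M_\ell$ is a past set, the deformation changes neither the field nor its state there. Doing the spatial integral in (4), we obtain
$$
E(\ell)\lesssim\hbar\int_{t_1}^{t_2}\frac{B(t)\,dt}{\sqrt{t^2+\ell^2}}. \tag{16}
$$
By causality, $B(t)$ may be estimated using the original metric.

The marginally bound Tolman–Bondi solution belongs to this class. Label each shell by the time $s$ at which it reaches $R=0$, and put $\theta=s-t$. In terms of the mass function $F(s)$,
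$$
ds^2=-dt^2+(dR+V\,dt)^2+R^2d\Omega^2,\qquad V^3=\frac{2F}{3\theta},\qquad R=\tfrac32V\theta. \tag{17}
$$
Thus $a=1$, $b=-2x/(3\theta)$ and $k=1-b\otimes b$. Condition (i) says that $V$ stays uniformly below one.

Near the centre, let $F$ be $s^\nu$ times a smooth positive function, with $\nu\ge1$. The self-similar model has $F\propto s$, and the smooth model of [4, 5] has $\nu=3/2$. At fixed $R$,
$$
\partial_t=\frac{2s\,\partial_s-\tilde\nu\,\theta\,\partial_\theta}{2s+\tilde\nu\,\theta},\qquad\tilde\nu=\frac{sF'}{F}. \tag{18}
$$
It follows by induction that
$$
|\partial_t^nV|\lesssim V(s+\theta)^{-n}. \tag{19}
$$
Where $V\le1$ we have $s+\theta\gtrsim\rho$, which gives (15). Near the regular centre $\theta$ is a smooth function of $t$ and $R^{3/\nu}$, so the Lipschitz condition also holds.

Away from the origin, $V<1$ up to and including the Cauchy horizon, because by the Raychaudhuri equation an outgoing ray with $dR/dt=1-V\le0$ cannot escape. The bound on $V$ near the origin is checked in Sections 5 and 7. We take the density to fall smoothly to zero at the surface, and we join the dust at an early time to a stationary star in any regular way.

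## 5. Radiated Energy

Let $c_0$ describe a spherical, continuously self-similar metric with area radius $R$. Its components are homogeneous of degree zero in $(t,x)$, smooth for $R>0$, and Lipschitz at the regular centre. It obeys (i), so it has no trapped spheres in the region considered. The homothety is $\xi=-t\partial_t-R\partial_R$. With $z=t/R$, radial light rays obey $dt/dR=p_\pm(z)$, where $p_-<0<p_+$.

We assume that $\xi$ is timelike for $z<z_-$, spacelike for $z_-<z<z_+$, and null at $z_\pm$, where $z_-<0<z_+$. The cone $z=z_-$ is the past light cone of the singularity, and $z=z_+$ is the Cauchy horizon. Each function $p_\pm(z)-z$ is positive to the left of $z_\pm$ and vanishes there. Hence $p'_\pm(z_\pm)\le1$. Define
$$
\alpha=1-p_+'(z_+)\ge0. \tag{20}
$$

*For every $\epsilon>0$ there is an $\eta>0$ with the following property. Let $\mathcal M$ be as in Section 4, not necessarily spherical. Suppose that near the origin it lies in $z<z_++\eta$ and satisfies $|c-c_0|+\rho|\partial(c-c_0)|\le\eta$. Then*
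$$
E(\ell)\le C_\epsilon\,\frac\hbar L\left(\frac L\ell\right)^{\alpha+\epsilon}. \tag{21}
$$

By (16), we need only estimate classical waves, which we may take to be real. Related estimates are due to Nolan [13] near the Cauchy horizon and to J. Singh [14] inside the past cone of scalar field singularities. We need one that covers both regions and is uniform in angular momentum. We construct two currents for $c_0$ and then combine them. Write $|\Phi|^2=|\partial\phi|^2+\phi^2/\rho^2$. Let $\Theta_{\mu\nu}$ be the stress tensor of the wave, and put $J_Z^\mu=-\sqrt{-g}\,\Theta^\mu{}_\nu Z^\nu$.

The first current follows the redshift method of Dafermos and Rodnianski [15]:
$$
\mathcal K_\sigma^\mu=R^\sigma e^{-Nz}\left(J^\mu_{\partial_t}+\delta^\mu_0\,\phi^2/R^2\right). \tag{22}
$$
It is future directed and causal. Its divergence has the form $-R^\sigma e^{-Nz}(Q_0+NQ_1)$, where $Q_0$ is independent of $N$ and
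$$
Q_1=J^\mu_{\partial_t}\partial_\mu z+\phi^2/R^3.
$$
For $z_-\le z\le z_+$ the surfaces of constant $z$ are spacelike or null, so $Q_1\ge0$. For $\Phi\neq0$ it vanishes only when $z=z_\pm$, $\phi=0$ and $d\phi\propto dz$.

In that case $\Theta^{\mu\nu}$ is a positive multiple of $n^\mu n^\nu$, where $n$ is the affinely parametrized generator of the cone. Thus $Q_0$ has the sign of $-n\cdot\nabla(R^\sigma\omega)$, where $\omega=-n\cdot\partial_t$ is the frequency. Differentiating the radial eikonal equation with respect to $t$ gives $d\omega/dR=-p_\pm'\omega/R$ along the ray. Hence $\omega\propto R^{-p'_\pm(z_\pm)}$ on the cone.

It follows that $Q_0>0$ in the exceptional case if $\sigma>p_-'(z_-)$ on the ingoing cone, or if $\sigma<p_+'(z_+)$ on the outgoing cone. By homogeneity and compactness, $Q_0+NQ_1$ is then positive definite for large $N$. Therefore
$$
-\partial_\mu\mathcal K^\mu_\sigma\gtrsim R^{\sigma-1}|\Phi|^2 \tag{23}
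$$
holds on a neighbourhood of $z_-\le z\le0$ for $\sigma=1+\epsilon$, and on a neighbourhood of $0\le z\le z_+$ for $\sigma=1-\alpha-\epsilon$.

The second current controls the inside of the past cone. Since $\nabla_{(\mu}\xi_{\nu)}=-g_{\mu\nu}$ and $\Theta^\mu{}_\mu=-\nabla^\mu\phi\nabla_\mu\phi$, the usual dilation current $J_\xi^\mu+\phi\,c_0^{\mu\nu}\partial_\nu\phi$ is conserved. Write the metric as $-H\,du\,dv+R^2d\Omega^2$. Add the identically conserved current whose $(u,v)$ components, per unit solid angle, are $\frac12\partial_v(R^2\phi^2)$ and $-\frac12\partial_u(R^2\phi^2)$. Using $\xi^uR_u+\xi^vR_v=-R$, we find that the sum $\mathcal J$ has components
$$
\begin{aligned}
\mathcal J^u&=\xi^vR^2\phi_v^2+RR_v\,\phi^2+\tfrac14H\xi^u|\nabla_{S^2}\phi|^2,\\
\mathcal J^v&=\frac{R^2}{\xi^u}(\xi^u\phi_u-\phi)^2+\frac{\xi^v}{\xi^u}RR_v\,\phi^2+\tfrac14H\xi^v|\nabla_{S^2}\phi|^2.
\end{aligned} \tag{24}
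$$
Inside the cone $\xi^u$ and $\xi^v$ are positive, and $R_v>0$ because no sphere is trapped. Every term in (24) is then nonnegative. This positivity excludes growing modes which could otherwise amplify the vacuum fluctuations.

In the coordinates $(t,x)$, (24) gives $\mathcal J^0\ge0$ for $z\le z_-$, and $\mathcal J^0\gtrsim\rho|\Phi|^2$ for $z\le z_--\delta$ with any fixed $\delta>0$. It also gives $|\mathcal J^0|\lesssim\rho|\partial\phi|^2+\phi^2/R$ for $t<0$. Since $\xi\cdot\nabla z=0$, the flux $\mathcal J^\mu\partial_\mu z$ is a positive multiple of
$$
\xi^u\mathcal J^v-\xi^v\mathcal J^u=R^2\left[(\xi^u\phi_u-\phi)^2-(\xi^v\phi_v)^2\right].
$$
The component $\xi^v$ vanishes on the cone. In a thin band $z_-\le z\le z_-+\delta'$ we therefore have
$$
\mathcal J^0\ge-C\delta'\rho|\Phi|^2,\qquad\mathcal J^\mu\partial_\mu z\ge-C\delta'^2|\Phi|^2. \tag{25}
$$

For $t<0$ we combine the currents as
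$$
\mathcal F^\mu=\chi_1(z)\,\mathcal K^\mu_{1+\epsilon}+K|t|^\epsilon\chi_2(z)\,\mathcal J^\mu. \tag{26}
$$
Choose $\delta$ so that (23) holds for $z_--\delta\le z\le0$. Let $\chi_1$ rise from 0 to 1 on $[z_--2\delta,z_--\delta]$. Let $\chi_2$ fall from 1 to 0 on $[z_-,z_-+\delta']$, with $|\chi_2'|\le2/\delta'$. The divergence of the second term in (26) is
$$
-K\epsilon|t|^{\epsilon-1}\chi_2\,\mathcal J^0+K|t|^\epsilon\chi_2'\,\mathcal J^\mu\partial_\mu z.
$$
For $z\le z_--\delta$ this is negative definite, and for large $K$ it dominates the divergence of the first term. For $z_--\delta\le z\le z_-$ it is nonpositive. In the thin band it is at most $CK\delta'\rho^\epsilon|\Phi|^2$ by (25), and (23) absorbs it if $\delta'$ is chosen small after $K$. The same comparison applies to $\mathcal F^0$. Thus, throughout $t<0$,
$$
-\partial_\mu\mathcal F^\mu\gtrsim\rho^\epsilon|\Phi|^2,\qquad\rho^{1+\epsilon}|\Phi|^2\lesssim\mathcal F^0\lesssim\rho^\epsilon\left(\rho|\partial\phi|^2+\phi^2/R\right). \tag{27}
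$$

Now replace $c_0$ by $c$ in $J_{\partial_t}$, $J_\xi$ and $\phi\,c_0^{\mu\nu}\partial_\nu\phi$, keeping all other ingredients fixed. On solutions of the new wave equation, the divergences are quadratic forms whose coefficients depend affinely on $c$ and $\partial c$. They change by $O(\eta)\rho^{\sigma-1}|\Phi|^2$, and the densities change by $O(\eta)\rho^\sigma|\Phi|^2$, with the appropriate $\sigma$. For small $\eta$, (23) and (27) therefore persist near the origin.

Fix a small $R_1$ and a time $t_0\ll R_1$. For $|t|\le t_0$ and $R$ near $R_1$, both currents are a positive weight times the bracket in (22). Continue these weights smoothly to constants at larger $R$. There the divergence is bounded by a constant times the density, so Gronwall's inequality applies. During $t_1\le t\le-t_0$ and $t_0\le t\le t_2$, the ordinary energy grows by at most a constant factor.

Take data at a time $t<0$ and evolve them with the undeformed metric. Integrate (27) over whole slices, using Hardy's inequalities $\int\phi^2/R\le\int R|\nabla\phi|^2$ and $\int\phi^2/R^2\le4\int|\nabla\phi|^2$ on the first slice. This gives
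$$
\int_{\mathcal M_\ell\cap\{t=0\}}\min(R,1)^{1+\epsilon}\,|\Phi|^2\,d^3x\lesssim\|\phi\|_t^2. \tag{28}
$$
On this slice $R\gtrsim\ell$. Changing the exponent $1+\epsilon$ to $1-\alpha-\epsilon$ therefore costs at most a factor of order $\ell^{-\alpha-2\epsilon}$.

We then integrate (23) over the part of $\mathcal M_\ell$ with $t\ge0$. The flux through the future boundary has the favourable sign, because $\mathcal K_\sigma$ is causal. After $t_2$, the region $\mathcal M_\ell$ lies in the stationary exterior, and its energy bounds the flux through $S$. Data given at a time $t\ge0$ require only this last step. Hence $B(t)\lesssim\ell^{-\alpha-2\epsilon}$ for all $t$, and (16) gives
$$
E(\ell)\lesssim\hbar\,\ell^{-\alpha-2\epsilon}\ln(1/\ell).
$$
Renaming $\epsilon$ proves (21), and setting $\ell=t_{Planck}$ gives (1).

The exponent has a geometric meaning. On the Cauchy horizon $\omega$ is proportional to $n\cdot\nabla R$, so the Raychaudhuri equation gives
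$$
\alpha=1-\frac{R^2\,R_{\mu\nu}n^\mu n^\nu}{2\,(n\cdot\nabla R)^2}. \tag{29}
$$
The null energy condition implies $\alpha\le1$, and $\alpha<1$ if it holds strictly on the generators. For $\alpha>0$, the last ray arrives a retarded time $U_0-U\propto\ell^\alpha$ before the Cauchy horizon [6]. Thus (21) shows that the geometric optics law $E\propto(U_0-U)^{-1}$ is an upper bound for the full field, up to an arbitrarily small loss in the exponent.

There is also a simple sufficient condition for the ingoing similarity horizon to be unique. At any root of $p_-(z)=z$, the ratio $2m/R$ is constant along an ingoing ray. The Misner–Sharp equation for the mass $m$ and the Raychaudhuri equation then give
$$
2m/R=4\pi R^2(\varrho-p_r)+(1-2m/R)\,p_-',
$$
where $\varrho$ and $p_r$ are the density and radial pressure. If the dominant energy condition holds and $2m/R<1/2$ for $t<0$, every root has $p_-'<1$. There is then only one.

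For self-similar dust, write $F=\lambda r$ and $y=\sqrt{R/r}$, where $r$ is the radius of a shell at $t=0$. Then
$$
V=\frac{\sqrt\lambda}{y},\qquad z=\frac{2(1-y^3)}{3\sqrt\lambda\,y^2},\qquad p_\pm=\frac1{\pm1-V}.
$$
The equations $p_\pm=z$ become
$$
2y(1-y^3)=\pm\sqrt\lambda\,(2+y^3). \tag{30}
$$
With the lower sign there is exactly one positive root. With the upper sign there are positive roots precisely when $\lambda^{3/2}\le4(26-15\sqrt3)$, which is the naked range. The largest, $y_+$, gives the Cauchy horizon. There $1-V=1/z_+>0$, and $V$ increases with $z$, so (i) holds near the origin. Thus (21) applies throughout the naked range, with
$$
\alpha=1-\frac{2(1-y_+^3)^2}{3y_+^3(2+y_+^3)}<1. \tag{31}
$$

At the largest $\lambda$ we have $y_+^3=3\sqrt3-5$ and $\alpha=0$. Slightly smaller values of $\lambda$ are small perturbations of this case. With fixed bounds on the outer layers, they obey the same estimate with a uniform constant. The unlimited enhancement near marginal nakedness suggested in [6] therefore does not occur for these stars.

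## 6. Back Reaction

One criterion in [5] for neglecting back reaction is that the emitted energy be small compared with the mass $M$. For $L\sim M$, the bound (21) gives $E/M\lesssim(m_{Planck}/M)^{2-\alpha-\epsilon}$.

The criterion can also be verified without self-similarity or symmetry. For any spacetime of Section 4, let $\kappa(t)\ge0$ satisfy $-\partial_t\mathcal L\le\kappa h$ on the slice $t$ of $\mathcal M$, where $\partial_t$ acts only on the coefficients in (2). *If $\kappa(t)\le\beta/|t|+\kappa_0(t)$, with $0\le\beta<1$ and $\kappa_0$ integrable, then*
$$
E(\ell)\lesssim\frac\hbar\ell\left(\frac L\ell\right)^\beta. \tag{32}
$$

Indeed, the energy of a classical wave in $\mathcal M_\ell$ grows at a logarithmic rate of at most $\kappa$. By (15) this rate is also $O(1/\ell)$, so the interval $|t|\le\ell$ contributes a bounded factor. The amplification after time $t$ is therefore $\lesssim(|t|+\ell)^\beta\ell^{-2\beta}$. Since $T\gtrsim|t|+\ell$, we have
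$$
B(t)\lesssim(|t|+\ell)^{\beta-1}\ell^{-2\beta},
$$
and (16) gives (32).

At the Planck cutoff, (32) yields $E/M\lesssim(m_{Planck}/M)^{1-\beta}$. On these backgrounds the fraction of the mass radiated tends to zero for macroscopic stars. We have not estimated the local stress tensor inside the star, which is the second criterion in [5].

## 7. The Smooth Case

The case $\beta=0$ of (32) shows that *every spacetime of Section 4 with $\int\sup_x|\partial_tc|\,dt<\infty$ satisfies*
$$
E(\ell)\lesssim\hbar/\ell. \tag{33}
$$
This is the Planck bound for the full field, with no assumption of symmetry.

The smooth dust model, $F=F_3r^3+F_5r^5+\cdots$ with $F_5<0$ and $r$ the initial radius, is of this kind. Here $s$ is a smooth function of $r^2$ with positive derivative, so $\nu=3/2$. We verify the hypotheses for every $\nu>1$.

In the region $s\le5\theta$, (17) gives $V\lesssim(s+\theta)^{(\nu-1)/3}$, which tends to zero at the origin. By (18), $s/\theta$ increases with $t$ at fixed $R$. It reaches 5 only at $t=8R/(3V)\gg R$. Outgoing light in this region has $dR/dt=1-V$, close to one, so the Cauchy horizon lies in $t\le2R$. Near the origin the region therefore contains the neighbourhood required in Section 4, and (i) holds there.

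Finally, (19) and $s+\theta\ge|t|$ give
$$
\sup_x|\partial_tc|\lesssim1+|t|^{(\nu-4)/3}.
$$
This is integrable, the exponent being $-5/6$ for smooth dust. Hence (33) applies.

The core of the smooth model has radius of order $|t|^{7/6}$, much smaller than its time scale $|t|$. The argument covers it because (4) involves no spatial derivatives of the metric.

## 8. Discussion

The conclusion of [5] thus holds for both of its dust models when all partial waves and all backscattering are included. Its conjectured extension to other matter holds for the self-similar class of Section 5 with $\alpha<1$, for small non-spherical deformations of that class, and for the weak singularities of Section 7. In the self-similar case the emission is parametrically smaller than one Planck energy.

These results are upper bounds. We have not computed the constants or shown that the exponents are attained. We have treated only minimal coupling, and the exterior was taken to be stationary, so particle creation by escaping gravitational waves is not counted. The conjecture also remains open for arbitrary spherical collapse. For discretely self-similar collapse, for example, the conserved current (24) is unavailable, although (16) still reduces the question to a classical estimate whenever the assumptions of Section 4 hold.

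It was suggested in [5] that a spindle singularity might radiate a significant part of its mass. The inequality (4) shows where the difference would arise. Let $\rho$ be the distance to a segment of length $L$ at $t=0$. Then $\int T^{-4}d^3x$ is of order $L/(t^2+\ell^2)$. Even with bounded classical amplification, (4) gives only $E\lesssim\hbar L/\ell^2$, which at the Planck cutoff is the macroscopic energy $L$. Whether a spindle attains this bound remains open.
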